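\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\setlist[enumerate]{label=(\alph*)}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Result}[Theorem]{Result}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\title{On the Independence Number and the Chromatic Number of Kneser Graphs of Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kneser graph on the flags of type $J$ of a classical polar space of rank $n$ over $GF(q)$, in which opposite flags are adjacent, for the types with $1,n\notin J$. Let $k=\max J$ be sufficiently large, and at least a constant times $\log_qn$ if $|J|>1$. For hyperbolic quadrics let $k\le n-2$. For every $q$ we prove that each independent set lies in a point-pencil up to a small remainder, and that the largest independent sets are built recursively from point-pencils. This gives the exact independence number for four of the six families of polar spaces, and for one parity of $k$ in the other two. For all six families we show that the chromatic number is asymptotically the size of a smallest set of points meeting all singular subspaces of rank $k$.
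\end{abstract}

\section{Introduction}
We begin with the definitions. Then we recall earlier work, state the theorems and outline their proofs.

\subsection{Notation}
Let $\Pi$ be one of the polar spaces
\[
Q^+(2n-1,q),\ H(2n-1,q),\ W(2n-1,q),\ Q(2n,q),\ H(2n,q),\ Q^-(2n+1,q)
\]
of rank $n$, where $q$ is a square in the Hermitian cases. Its parameter $e$ is $0,\frac12,1,1,\frac32,2$, respectively. An \emph{$i$-space} is a totally singular subspace of vector space rank $i$. The $1$-spaces are the \emph{points}, and subspaces are regarded as sets of points. For an $i$-space $S$ we write $S^\perp$ for the set of points perpendicular to $S$, and $\Pi_S$ for the quotient polar space, which has rank $n-i$ and the same $q$ and $e$. With $[i]:=(q^i-1)/(q-1)$, the numbers of points and of $i$-spaces of $\Pi$ are
\[
v_n:=[n](q^{n+e-1}+1)\qquad\text{and}\qquad N(n,i):=\prod_{h=0}^{i-1}\frac{v_{n-h}}{[i-h]}.
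\]

Let $\emptyset\ne J\subseteq\{1,\dots,n\}$. Throughout, $k:=\max J$. A \emph{flag of type $J$} is a chain $A=(A_j)_{j\in J}$ in which $A_j$ is a $j$-space. Flags $A$ and $B$ are \emph{opposite} if $A_j\cap B_j^\perp=\emptyset$ for all $j\in J$. The \emph{Kneser graph} $\Gamma(\Pi,J)$ has the set $X$ of these flags as its vertex set and opposition as its adjacency relation. Its independence number and chromatic number are denoted by $\alpha(\Pi,J)$ and $\chi(\Pi,J)$.

The \emph{point-pencil} of a point $P$ is the independent set $F(P):=\{A\in X\mid P\in A_k\}$. It has $w_JN(n-1,k-1)$ elements, where $w_J$ is the number of flags of type $J$ with a given $k$-space. Finally, $\tau(\Pi,k)$ is the smallest size of a set of points that meets every $k$-space.

\subsection{Results and Strategy of Proof}
The Erd\H{o}s--Ko--Rado problem for a finite spherical building asks for the largest independent sets of its Kneser graphs, and Kneser's problem asks for their chromatic numbers. The usual route to the second problem goes through a description of all large independent sets. For flags of type $\{d,d+1\}$ in a vector space of rank $2d+1$ and large $q$, D'haeseleer, Metsch and Werner \cite{DMW} derived the chromatic number from a conjectured description of this kind, which Heering \cite{Heering} has since proved.

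In polar spaces even the independence number is known only for special types. Stanton \cite{Stanton} and Pepe, Storme and Vanhove \cite{PSV} treated $J=\{n\}$. De Beule, Mattheus and Metsch \cite{DMM} obtained the eigenvalue bound $|X|/(q^{n+e-1}+1)$ for all types when $e\ge1$ or $n$ is even. It is attained if $1\in J$ or $n\in J$; see \cite{DHMM} for the extremal sets of chambers. Metsch \cite{MetschLines} solved the case $J=\{2\}$ for $q$ large in terms of $n$. For types with $1\notin J$ and $3\le k\le n-2$ we know of no sharp result, even for $J=\{k\}$ and large $q$. We shall see that for large $k$ the eigenvalue bound is too big by a factor of about $q^{n-k}$.

Let $c$ be a sufficiently large absolute constant. We call $(\Pi,J)$ \emph{admissible} if
\begin{enumerate}[label=(\Roman*),noitemsep]
\item $1\notin J$ and $k\le n-1$, with $k\le n-2$ if $e=0$;
\item $k\ge c$, and also $k\ge c\log_qn$ if $|J|>1$.
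\end{enumerate}
Every field is allowed, and for $J=\{k\}$ the rank may be arbitrarily large. Our first theorem plays the role for polar spaces that the conjecture plays in \cite{DMW}.

\begin{Theorem}\label{stability}
Let $(\Pi,J)$ be admissible. For every independent set $F$ of $\Gamma(\Pi,J)$ there is a point $P$ with $|F\setminus F(P)|\le q^{-k/100}|F(P)|$.
\end{Theorem}

A point-pencil is not a maximal independent set. It can be enlarged to an independent set $F(P,\E)$ by adding all lifts of an independent set $\E$ of $\Gamma(\Pi_P,J)$, see Example \ref{examples}.

\begin{Theorem}\label{EKR}
Let $(\Pi,J)$ be admissible. The largest independent sets of $\Gamma(\Pi,J)$ are exactly the sets $F(P,\E)$ in which $\E$ is a largest independent set of $\Gamma(\Pi_P,J)$. Hence
\begin{align}\label{recursion}
\alpha(\Pi,J)=w_JN(n-1,k-1)+q^k\alpha(\Pi_P,J).
\end{align}
If $e\ge1$, or if $e=\frac12$ and $k$ is even, then
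\[
\alpha(\Pi,J)=w_J\sum_{i=0}^{n-k}q^{ik}N(n-1-i,k-1).
\]
If $e=0$ and $k$ is odd, then
\[
\alpha(\Pi,J)=w_J\left(\sum_{i=0}^{n-k-2}q^{ik}N(n-1-i,k-1)+q^{(n-k-1)k}\,\frac{N(k+1,k)}{q^k+1}\right).
\]
\end{Theorem}

\begin{Theorem}\label{chromatic}
Along every sequence of admissible pairs with $k\to\infty$ we have
\[
\chi(\Pi,J)=(1-o(1))\,\tau(\Pi,k).
\]
If also $q^{n-k}\to\infty$, then $\chi(\Pi,J)=(1+o(1))\,q^{2n+e-k}/(q-1)$.
\end{Theorem}

The last value is asymptotically $q/(q-1)$ times $|X|/\alpha(\Pi,J)$, so for fixed $q$ it does not follow from the independence number.

These results have three limitations. The constant $c$ is effective but large. The chromatic number is found only asymptotically. In the two cases of Theorem \ref{EKR} without a closed formula, the recursion \eqref{recursion} ends at $H(2k-1,q)$ with $k$ odd or at $Q^+(2k+1,q)$ with $k$ even, and we do not determine these initial values. For $J=\{k\}$ the first of them is the case left open in \cite{PSV}.

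The main step is to find a point that lies in many flags of a given large independent set. Only two non-trivial eigenvalues of the graph matter for sets of about the size of a point-pencil, and their eigenfunctions come from functions on points. This turns independence into an inequality: points taken from two random flags of the set must be perpendicular unusually often. A moment estimate shows that a typical flag contains few points that are much more popular than the average. If no point is very popular, we can then bound the excess of perpendicular pairs, and it is too small.

Several ingredients have precedents. Deducing stability from the top eigenspaces is the approach of Friedgut \cite{Friedgut}, and moment estimates for sets of subspaces are central in the work of Khot, Minzer and Safra \cite{KMS}. Lemma \ref{cliques} adapts a counting argument of Alon and R\"odl \cite{AR}. The passage from an approximate to an exact result is a bootstrapping argument of the kind used in \cite{EKL}.

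\section{Independent sets and colorings}
The first construction is the polar counterpart of the examples in \cite{BB,DMW}.

\begin{Example}[Independent sets]\label{examples}\
\begin{enumerate}
\item Let $k<n$, let $P$ be a point and let $\E$ be an independent set of $\Gamma(\Pi_P,J)$. A flag $A$ with $P\notin A_k\subseteq P^\perp$ projects to the flag $(\langle A_j,P\rangle/P)_{j\in J}$ of $\Pi_P$. We let $F(P,\E)$ consist of $F(P)$ and all such flags whose projection lies in $\E$.
\item Let $e=0$, let $k$ be odd and let $n=k+1$. Fix a point $P$ and one of the two classes of $n$-spaces. Take all flags $A$ for which the unique $n$-space of this class on $A_k$ contains $P$.
\end{enumerate}
\end{Example}

\begin{Lemma}\label{sizes}\
\begin{enumerate}
\item The set $F(P,\E)$ is independent and has $|F(P)|+q^k|\E|$ elements. Every independent set whose flags all satisfy $A_k\subseteq P^\perp$ lies in a set of this form.
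\item The set in Example \ref{examples} (b) is independent and has $|X|/(q^k+1)$ elements.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) If $P\in A_k$ and $B_k\subseteq P^\perp$, then $P\in A_k\cap B_k^\perp$. Two flags in $P^\perp$ that avoid $P$ are opposite exactly when their projections are. The lifts of a flag of $\Pi_P$ correspond to the $q^k$ complements of $P$ in a $(k+1)$-space.

(b) As $n$ is even, two $n$-spaces of the same class on $P$ share a line. If they contain $A_k$ and $B_k$, then $A_k$ meets this line, and hence meets $B_k^\perp$. The proportion of the class that contains $P$ is $[n]/v_n=1/(q^k+1)$.
\end{proof}

\begin{Example}[Colorings]\label{cones}
If a set of points meets every $k$-space, then the pencils of its points cover $X$. Such sets can be obtained as cones, compare \cite{MetschBB}. Let $1\le t\le k$, let $S$ be a $(k-t)$-space, and take a set of points of $\Pi_S$ that meets every $t$-space of $\Pi_S$. For every $k$-space $U$ the image of $U\cap S^\perp$ in $\Pi_S$ has rank at least $t$. So the points of $S^\perp\setminus S$ that project into the chosen set meet every $k$-space, and
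\[
\chi(\Pi,J)\le\tau(\Pi,k)\le q^{k-t}\tau(\Pi_S,t).
\]
For $t=1$ the right hand side is $q^{k-1}v_{n-k+1}$.
\end{Example}

\begin{Remark}
Theorem \ref{stability} fails if $1\in J$, since the flags with $A_1$ in a fixed $n$-space form an independent set of size more than $q^{n-k}|F(P)|$.

Some bound on $n$ is also needed when $2\in J$. Fix a chain $S_1\subset\dots\subset S_n$ and take all lines $\ell$ such that, for some $i$, the line $\ell$ meets $S_i$ and lies in $S_i^\perp$; compare \cite{BBG,MetschLines}. No two of them are opposite. For each $i<n$, at least $q^{2n-O(1)}$ of them meet $S_n$ in a single point that lies in $S_i\setminus S_{i-1}$. The flags on these lines therefore outnumber a point-pencil by a factor of at least $nq^{-k-O(1)}$. So the condition $k\ge c\log_qn$ is best possible up to the value of $c$.
\end{Remark}

\section{Preliminaries}
In this section we derive two consequences of the spectrum, Lemmas \ref{inequality} and \ref{local}, and one counting lemma. Unless stated otherwise, $(\Pi,J)$ is admissible. All transitivity statements about the isometry group follow from Witt's theorem; for even $q$ we identify $Q(2n,q)$ with $W(2n-1,q)$.

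\begin{Notation}
We put $v:=v_n$, $d:=n-k$ and $z:=q^k$. By (I) we have $d+e\ge\frac32$. The uniform probability measure on $X$ is $\mu$, and $\pi:=\mu(F(P))=[k]/v$. For $m\ge1$ we have $q^{2m+e-2}\le v_m\le4q^{2m+e-2}$, so $\pi=zq^{-2n+O(1)}$.

We write $a\lesssim b$ if, for an absolute constant $C$, we have $a\le(qk)^Cb$ when $|J|=1$ and $a\le(qn)^Cb$ when $|J|>1$. Until the proof of Theorem \ref{chromatic}, the symbol $o(1)$ denotes a quantity that tends to $0$ as $c\to\infty$, uniformly in all other parameters. By (II) the factors hidden in $\lesssim$ are $z^{o(1)}$.

For $j\in J$ let $j^-$ be the preceding element of $J\cup\{0\}$, and put $A_0:=\emptyset$. The \emph{layer} $D_j(A):=A_j\setminus A_{j^-}$ has $m_j:=[j]-[j^-]$ points. We have $q^{j-1}\le m_j\le q^j$, and $m_j\ge3$ because $1\notin J$.

Inner products, the norm $\|\cdot\|$ and the norm $\|\cdot\|_1$ of real functions on flags or on points refer to the uniform probability measure. We write $a_+:=\max\{a,0\}$.
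\end{Notation}

For a function $\varphi$ on points put $(L\varphi)(P):=\sum_{R\in P^\perp}\varphi(R)$. The functions of mean zero split into two eigenspaces $E^+$ and $E^-$ of $L$, with eigenvalues $q^{n-1}$ and $-q^{n+e-2}$, and both are irreducible under the isometry group \cite[Chapter 2]{BvM}. Hence averaging over the $qv_{n-1}$ points of $P^\perp\setminus\{P\}$ acts on $E^\pm$ as a scalar $\rho^\pm$, where
\begin{align}\label{rho}
0<\rho^+\le q^{2-n}\qquad\text{and}\qquad \rho^-=-\frac1{q[n-1]}\ge-q^{1-n}.
\end{align}
A point is perpendicular to $[i]$ or to $[i-1]$ points of an $i$-space $S$. So for $\varphi$ of mean zero we have
\begin{align}\label{perp}
\sum_{P\in S}(L\varphi)(P)=q^{i-1}\sum_{R\in S^\perp}\varphi(R).
\end{align}

For a function $f$ on $X$ let $(Mf)(B)$ be the mean of $f$ over the flags opposite to $B$. For a partition $\lambda$ let $\delta(\lambda)$ be $\binom{|\lambda|}2$ minus the sum of the contents (column index minus row index) of the boxes of $\lambda$. The following is Brouwer's description of the spectrum of opposition, specialized to type $B_n$ and divided by the valency.

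\begin{Result}[\cite{Brouwer,DMM}, see also {\cite[Chapters 9 and 10]{GP}}]\label{spectrum}
Let $n\ge3$ and let $J$ be arbitrary. The space of functions on $X$ is the orthogonal sum of its isotypic components $U_{\lambda,\nu}$ under the isometry group. They are labelled, independently of $J$, by pairs of partitions with $|\lambda|+|\nu|=n$, and only pairs with $i:=|\nu|\le k$ can occur. On $U_{\lambda,\nu}$ the operator $M$ is the scalar $(-1)^iq^{-\omega}$, where
\[
\omega=i(n-i+e)+\delta(\lambda)+\delta(\nu).
\]
The constants have label $((n),\emptyset)$. The modules $E^+$ and $E^-$ have labels $((n-1),(1))$ and $((n-1,1),\emptyset)$.
\end{Result}

We write $U^+$ and $U^-$ for the components that belong to $E^+$ and $E^-$. Their eigenvalues are $-q^{-(n+e-1)}$ and $q^{-n}$. A superscript $\pm$ on a function denotes its projection to $U^\pm$ or to $E^\pm$.

\begin{Lemma}\label{eigenvalues}\
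\begin{enumerate}
\item On the orthogonal complement of the constants, $U^+$ and $U^-$, the norm of $M$ is $\lesssim\pi z^{-1/2}$.
\item Let $\Pi'$ be the polar space of the same kind as $\Pi$ with rank $n'=k$ if $e>0$, and with rank $n'=k+1$ if $e=0$. An independent set of $\Gamma(\Pi',J)$ contains at most a proportion $z^{-1/2}$ of the flags. Unless $e=\frac12$ and $k$ is odd, the proportion is at most $1/(q^{n'+e-1}+1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The sum of the contents is monotone in the dominance order. So a partition $\lambda$ of $m\ge4$ has $\delta(\lambda)=0$ if $\lambda=(m)$, has $\delta(\lambda)=m$ if $\lambda=(m-1,1)$, and has $\delta(\lambda)\ge2m-2$ otherwise. Moreover $\delta$ is never negative.

(a) We need $\omega\ge2n-\frac k2-O(1)$. For $i\le1$ the remaining components have $\omega\ge2n-2$. On $2\le i\le k$ the function $i(n-i+e)$ is concave. At $i=2$ it is at least $2n-4$. At $i=k$ it equals $k(d+e)\ge\frac32k+2(d+e-\frac32)\ge2n-\frac k2-3$.

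(b) Negative eigenvalues have odd $i\le k$. By concavity $i(n'-i+e)\ge n'+e-1$, except when $e=\frac12$ and $i=k$, where the value is $k/2$. Now apply Hoffman's bound: if all eigenvalues of $M$ are at least $-\theta$, then the proportion is at most $\theta/(1+\theta)$.
\end{proof}

\begin{Lemma}\label{linear}
Fix a sign. The space $U^\pm$ consists of the functions
\[
u(A)=\sum_{j\in J}\sum_{P\in D_j(A)}\varphi_j(P)\qquad\text{with }\varphi_j\in E^\pm,
\]
and such a function satisfies
\begin{align}\label{norm}
\|u\|^2=(1-\rho^\pm)\sum_jm_j\|\varphi_j\|^2+\rho^\pm\Big\|\sum_jm_j\varphi_j\Big\|^2\ge\frac12\sum_jm_j\|\varphi_j\|^2.
\end{align}
\end{Lemma}
\begin{proof}
The space $U^\pm$ is the sum of the images of $E^\pm$ under all equivariant linear maps from functions on points to functions on $X$. These maps are spanned by those that sum over one orbit of the stabilizer of $A$ on points. The orbits are the sets $D_j(A)$, $A_{j^-}^\perp\setminus A_j^\perp$ and $A_k^\perp\setminus A_k$. By \eqref{perp}, the sum of $\varphi\in E^\pm$ over $A_j^\perp$ is a fixed multiple of its sum over $A_j$. This proves the first claim.

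Two distinct random points from prescribed layers of a random flag form a uniformly distributed pair of collinear points. This gives the equality in \eqref{norm}. For $E^+$ the inequality follows from $0<\rho^+\le\frac12$. For $E^-$ it follows from $\|\sum m_j\varphi_j\|^2\le[k]\sum m_j\|\varphi_j\|^2$ and $|\rho^-|[k]\le\frac12$.
\end{proof}

We now introduce a form that measures the excess of perpendicular pairs. Put $\kappa(P,R):=1$ if $R\in P^\perp$, and $\kappa(P,R):=1-v/q^{2n+e-2}$ otherwise. Then $-2\le\kappa\le1$. Since $q^{2n+e-2}$ points lie outside $P^\perp$, the function $\kappa(P,\cdot)$ has mean zero. The eigenvalues of $L$ give
\[
K(g,h):=\frac1{v^2}\sum_{P,R}\kappa(P,R)g(P)h(R)=q^{-(n+e-1)}\langle g^+,h^+\rangle-q^{-n}\langle g^-,h^-\rangle.
\]
In particular,
\begin{align}\label{Kbounds}
|K(g,h)|\le2\|g\|_1\|h\|_1\qquad\text{and}\qquad|K(g,h)|\le q^{1-n}\|g\|\,\|h\|.
\end{align}
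The \emph{layer densities} of a non-empty set $G\subseteq X$ are the functions
\[
g_j(P):=\frac v{m_j}\cdot\frac{|\{A\in G\mid P\in D_j(A)\}|}{|G|},\qquad j\in J.
\]
They are non-negative and have mean $1$.

\begin{Lemma}\label{inequality}
Let $G$ be independent with $\mu(G)\ge\pi z^{-1/4}$, and suppose that $|G\cap F(P)|\le z^{-1/4}|G|$ for all points $P$. Then
\[
\sum_{j\in J}m_jK(g_j,g_j)\ge1-o(1).
\]
\end{Lemma}
\begin{proof}
The function $f:=1_G/\mu(G)$ has mean $1$ and $\|f\|^2=1/\mu(G)$. By Lemma \ref{eigenvalues} (a),
\begin{align}\label{expansion}
0=\langle f,Mf\rangle\ge1-q^{-(n+e-1)}\|f^+\|^2+q^{-n}\|f^-\|^2-o(1).
\end{align}
Put $s^\pm:=\sum_jm_j\|g_j^\pm\|^2$. For $u$ as in Lemma \ref{linear} we have $\langle f,u\rangle=\sum_jm_j\langle g_j,\varphi_j\rangle$. With $u=f^+$, the Cauchy--Schwarz inequality, \eqref{norm} and $\rho^+>0$ give $\|f^+\|^2\le s^+/(1-\rho^+)$. With $\varphi_j=g_j^-$ we have $\langle f,u\rangle=s^-$ and, as $\rho^-<0$, also $\|u\|^2\le(1-\rho^-)s^-$. Hence $\|f^-\|^2\ge s^-/(1-\rho^-)$.

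Insert both bounds in \eqref{expansion}. Since $s^\pm\le\sum_jm_j\max g_j\le kvz^{-1/4}$, it follows from \eqref{rho} that omitting the denominators $1-\rho^\pm$ causes an error $\lesssim q^{-2n}vz^{-1/4}$, which is $o(1)$. Finally, $q^{-(n+e-1)}s^+-q^{-n}s^-=\sum_jm_jK(g_j,g_j)$.
\end{proof}

\begin{Lemma}\label{local}
Let $F$ be independent, let $P$ be a point and let $j\in J$. Put
\[
Y:=\{A\in X\mid P\in D_j(A)\},\qquad O:=\{B\in F\mid B_j\not\subseteq P^\perp\}
\]
and $\beta:=|F\cap Y|/|Y|$. Then $\mu(O)\,\mu(F\cap Y)\lesssim(1-\beta)\pi^2/z$.
\end{Lemma}
\begin{proof}
We may assume $\beta>0$. The function $f:=1_{F\cap Y}-\beta1_Y$ has mean zero and $\|f\|^2=\beta(1-\beta)\mu(Y)$. We bound $\|Mf\|$ from both sides.

Let $B\in O$, and let $i\le j$ be the least element of $J$ with $B_i\not\subseteq P^\perp$. The orbit of $P$ under the stabilizer of $B$ is $Z:=B_{i^-}^\perp\setminus B_i^\perp$, and $|Z|\le q^{i^-}v_{n-i^-}\le4vq^{-i^-}$. Let $A$ be opposite to $B$. For $h\in J\cup\{0\}$ with $h\le j^-$ we have
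\[
|D_j(A)\cap B_h^\perp|=[j-h]-[j^--h]=m_jq^{-h},
\]
while $D_j(A)\cap B_j^\perp=\emptyset$. So $|D_j(A)\cap Z|\ge\frac12m_jq^{-i^-}$, and hence $(M1_Y)(B)\ge m_j/(8v)=\mu(Y)/8$. As $B$ has no neighbor in $F$, we have $(Mf)(B)=-\beta(M1_Y)(B)$. Thus
\begin{align}\label{lower}
\|Mf\|^2\ge\mu(O)\beta^2\mu(Y)^2/64.
\end{align}

For the upper bound let $u$ be as in Lemma \ref{linear}. For $l\in J$ let $\psi_l$ be the restriction of $\varphi_l$ to $P^\perp\setminus\{P\}$ minus its mean on this set. The mean square of $\psi_l$ is $\lesssim\|\varphi_l\|^2$. On $Y$ the function $u$ differs by a constant from $\sum_lu_l$, where $u_l(A)$ is the sum of $\psi_l$ over $D_l(A)\setminus\{P\}$.

Expand $u_l(A)^2$ as a sum over pairs $(R,R')$ and average over $A\in Y$. The pairs that lie on a line through $P$, including those with $R=R'$, contribute $\lesssim m_l\|\varphi_l\|^2$. The other pairs are uniformly distributed among the pairs that span a $3$-space with $P$. By \eqref{rho} for $\Pi_P$, applied to the average of $\psi_l$ along the lines through $P$, they contribute $\lesssim m_l^2q^{-n}\|\varphi_l\|^2\le m_l\|\varphi_l\|^2$. By \eqref{norm}, the variance of $u$ on $Y$ is therefore $\lesssim\|u\|^2$.

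Since $f$ is supported on $Y$ and has mean zero, we get $\langle f,u\rangle^2\lesssim\mu(Y)\|f\|^2\|u\|^2$. Hence $\|f^\pm\|^2\lesssim\pi\|f\|^2$, and Lemma \ref{eigenvalues} (a) gives
\[
\|Mf\|^2\lesssim\left(q^{-2n}\pi+\pi^2/z\right)\|f\|^2\lesssim\beta(1-\beta)\mu(Y)\pi^2/z.
\]
Comparison with \eqref{lower} proves the lemma.
\end{proof}

An \emph{$s$-frame} is a sequence of $s$ points that spans an $s$-space. The isometry group is transitive on the $\prod_{i=0}^{s-1}q^iv_{n-i}$ frames of length $s$.

\begin{Lemma}\label{cliques}
Let $\Pi$ have any rank $n$. Let $a,\Lambda\ge1$ and $0<\eta\le1$, and let $s\ge0$ be an integer with $q^{2(n-s-1)}\ge(\Lambda/\eta)^3$. If $h$ is a function on points with $0\le h\le\Lambda$ and mean at most $a$, then the mean of $h(P_1)\cdots h(P_s)$ over all $s$-frames is at most $a^s(1+\eta)^{s^2}$.
\end{Lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. For a point $P$ define $h_P$ on the points of $\Pi_P$ by averaging $h$ over the $q$ points other than $P$ of the corresponding line. The mean in question is the average over $P$ of $h(P)$ times the analogous mean for $h_P$ and the $(s-1)$-frames of $\Pi_P$. The induction hypothesis applies in $\Pi_P$, since $n-s$ is unchanged.

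Call $P$ \emph{bad} if $h_P$ has mean larger than $a(1+\eta)$. The points that are not bad contribute at most
\[
a\cdot(a(1+\eta))^{s-1}(1+\eta)^{(s-1)^2}=a^s(1+\eta)^{s^2-s}.
\]
By \eqref{rho} and Chebyshev's inequality, the proportion of bad points is at most $q^{4-2n}\Lambda^2/\eta^2$. For every $P$ the mean of $h_P$ is at most $av_n/(qv_{n-1})\le q^2a$. So the bad points contribute at most
\[
q^{4-2n}\Lambda^3\eta^{-2}(q^2a)^{s-1}(1+\eta)^{(s-1)^2}\le\eta\,a^s(1+\eta)^{s^2-s}.
\]
The sum of the two contributions is at most $a^s(1+\eta)^{s^2}$.
\end{proof}

\section{The independence number and the chromatic number of \texorpdfstring{$\Gamma(\Pi,J)$}{the Kneser graph}}
All three theorems rest on the following statement.

\begin{Proposition}\label{key}
Let $(\Pi,J)$ be admissible and let $F$ be an independent set with $\mu(F)\ge\pi z^{-1/100}$. Then there is a point $P$ with $|F\cap F(P)|>z^{-1/3}|F|$.
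\end{Proposition}

We prove this proposition and Theorem \ref{stability} together, by induction on $n$. If $(\Pi_P,J)$ is admissible, we may thus use Theorem \ref{stability} in $\Pi_P$, and an independent set of $\Gamma(\Pi_P,J)$ contains at most a proportion $2[k]/v_{n-1}\lesssim\pi$ of the flags. Otherwise $\Pi_P$ is the space $\Pi'$ of Lemma \ref{eigenvalues} (b), and $n\le k+2$, so that $1/z\lesssim\pi$. In both cases
\begin{align}\label{quotient}
\frac{\alpha(\Pi_P,J)}{w_JN(n-1,k)}\lesssim\pi z^{1/2}.
\end{align}

\subsection{Construction of the point \texorpdfstring{$P$}{P}}
In Lemmas \ref{regular} to \ref{light} we assume that $F$ is a counterexample to Proposition \ref{key}. We shall find a subset of $F$ that violates Lemma \ref{inequality}.

For $i\in J$ let $p_i(P)$ be the proportion of the flags $A\in F$ with $P\in A_i$. Then $\sum_Pp_i(P)=[i]$ and $p_i\le z^{-1/3}$. Put $J_0:=\{j\in J\mid j\le k/5\}$ and $J_1:=J\setminus J_0$. If $J_0\ne\emptyset$, put $l:=\max J_0$.

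\begin{Lemma}\label{regular}
If $|J|>1$, then $F$ has a subset $G$ with $|F|\lesssim|G|$ and the following properties.
\begin{enumerate}
\item There is a number $0<t\le z^{-1/3}$ with $t\le\max_{P\in A_k}p_k(P)\le qt$ for all $A\in G$.
\item If $J_0\ne\emptyset$, there are numbers $t_0\ge t_1$ with $t_0t_1\lesssim q^{4l}/(v^2\mu(F))$ such that every $A\in G$ has a point $P_A\in A_l$ with $p_l(P_A)\le t_0$ and with $p_l(R)\le t_1$ for all other points $R\in A_l$.
\end{enumerate}
\end{Lemma}
\begin{proof}
To $A\in F$ assign the largest value of $p_k$ on $A_k$. If $J_0\ne\emptyset$, also assign the two largest values of $p_l$ on $A_l$, counted with multiplicity. Round these numbers up to powers of $q$. They lie between $1/|X|$ and $1$, and $\log_q|X|=O(n^2)$, so there are $O(n^6)$ possible outcomes. Let $G$ be a largest set of flags with the same outcome. Then (a) holds.

Let $t_0\ge t_1$ be the two rounded values of $p_l$. Two given distinct points lie in $A_l$ for a proportion $\lesssim[l]^2/v^2$ of all flags $A$. Therefore
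\[
\frac{\mu(G)t_0t_1}{q^2}\le\frac1{|X|}\sum_{A\in X}\ \sum_{\substack{P,R\in A_l\\P\ne R}}p_l(P)p_l(R)\lesssim\frac{[l]^4}{v^2}.\qedhere
\]
\end{proof}

If $|J|=1$, we put $G:=F$. From now on $g_j$ denotes the layer densities of $G$. The set $G$ satisfies the hypotheses of Lemma \ref{inequality}, and
\begin{align}\label{densities}
1/\mu(G)\lesssim z^{0.01}/\pi\lesssim q^{2n}z^{-0.99},\qquad g_j\lesssim vp_i/m_j\quad(i,j\in J,\ j\le i).
\end{align}

\begin{Lemma}\label{low}
We have $\sum_{j\in J_0}m_jK(g_j,g_j)\le\frac13+o(1)$.
\end{Lemma}
\begin{proof}
We may assume $J_0\neq\emptyset$, so that $|J|>1$. For $j\in J_0$ write $g_j=a_j+b_j$, where $a_j(P)$ is the contribution to $g_j(P)$ of the flags with $P_A=P$. The number $\theta_j:=m_j\|a_j\|_1$ is the proportion of the flags of $G$ with $P_A\in D_j(A)$, so these numbers sum to $1$. Since $\kappa\le1$ and $m_j\ge3$,
\[
\sum_{j\in J_0}m_jK(a_j,a_j)\le\sum_{j\in J_0}\theta_j^2/m_j\le\tfrac13.
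\]
By \eqref{densities} and Lemma \ref{regular} (b) we have $\|a_j\|^2\le\max a_j\lesssim vt_0/m_j$ and $\|b_j\|^2\le\max b_j\lesssim vt_1/m_j$. Now \eqref{Kbounds} and $t_1\le t_0$ give
\[
m_j\big(2|K(a_j,b_j)|+|K(b_j,b_j)|\big)\lesssim q^{-n}v\sqrt{t_0t_1}\lesssim q^{2l-n}\mu(F)^{-1/2}\lesssim z^{0.4-0.495}.
\]
The sum of these terms over $J_0$ is $o(1)$.
\end{proof}

For the higher layers we separate the popular points from the others. Let $T:=\{P\mid p_k(P)\ge t\}$ if $|J|>1$, so that $|T|\le z/t$. If $|J|=1$, let $T$ be the set of all points. In both cases $A_k$ meets $T$ for every $A\in G$.

\begin{Lemma}\label{split}
There is a number $\Lambda>0$ with $\Lambda^{200}\lesssim z^{0.01}|T|$ such that, for every $j\in J_1$, the function $a_j:=g_j1_{\{g_j>\Lambda\}}$ satisfies $\|a_j\|_1\lesssim1/m_j$.
\end{Lemma}
\begin{proof}
Put $r:=200$, $H:=\{P\mid g_j(P)>\Lambda\}$ and $\xi:=m_j\|a_j\|_1$. Then $\xi$ is the mean of $|D_j(A)\cap H|$ over $A\in G$, and $|H|\le v\xi/(\Lambda m_j)$. We count the pairs that consist of a flag $A\in X$ and a frame $(P_0,\dots,P_r)$ with $P_0\in T\cap A_k$ and $P_1,\dots,P_r\in H\cap D_j(A)$.

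For $A\in G$ choose the points one after the other, each outside the span of the previous ones. This excludes at most $[r]$ points in each step. By convexity there are at least $|G|(\xi-[r])_+^r$ pairs.

On the other hand, $\Pi$ has at least $v^{r+1}q^{-O(1)}$ frames of length $r+1$. By transitivity, a fixed frame satisfies $P_0\in A_k$ and $P_1,\dots,P_r\in D_j(A)$ for a proportion at most $q^{O(1)}[k]m_j^r/v^{r+1}$ of the flags. Hence, for an absolute constant $C$,
\[
\mu(G)(\xi-[r])_+^r\le q^C\pi|T|\left(\frac{|H|m_j}v\right)^r\le q^C\pi|T|\left(\frac\xi\Lambda\right)^r.
\]
With $\Lambda:=2(q^C\pi|T|/\mu(G))^{1/r}$ this gives $\xi\le2[r]\lesssim1$. The bound on $\Lambda$ follows from \eqref{densities}.
\end{proof}

For $j\in J_1$ we put $b_j:=g_j-a_j$. Since $|T|\le v$, we have
\begin{align}\label{Lambda}
0\le b_j\le\Lambda\le q^{0.015n}\qquad\text{and}\qquad\|b_j\|^2\le\Lambda.
\end{align}

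\begin{Lemma}\label{heavy}
We have $\sum_{j\in J_1}m_j\big(K(a_j,a_j)+2K(a_j,b_j)\big)\le o(1)$.
\end{Lemma}
\begin{proof}
By \eqref{Kbounds} and Lemma \ref{split} we have $m_j|K(a_j,a_j)|\lesssim1/m_j\lesssim z^{-1/5}$. It remains to treat the mixed terms.

First let $|J|>1$. Lemma \ref{regular} (a) and \eqref{densities} give $g_j\lesssim vt/m_j$, so $\|a_j\|^2\lesssim vt/m_j^2$. By \eqref{Kbounds} we get $m_j|K(a_j,b_j)|\lesssim\sqrt{t\Lambda}$. This suffices, because $t\le z^{-1/3}$ implies
\[
t\Lambda\lesssim t\,(z^{1.01}/t)^{1/200}\le z^{-1/4}.
\]

Now let $J=\{k\}$. Let $h(P)$ be the proportion of the members of $F$ that lie in $P^\perp$. The $k$-spaces in $P^\perp$ that avoid $P$ have measure $q^kv_d/v\le4/z$, and those in $F$ project to an independent set of $\Gamma(\Pi_P,J)$. So \eqref{quotient} gives
\[
h(P)\lesssim z^{-1/3}+\frac{\pi z^{-1/2}}{\mu(F)}\lesssim z^{-1/3}.
\]
The mean of $\kappa(P,\cdot)$ over a $k$-space is $1$ if the space lies in $P^\perp$. It takes one common value for all other $k$-spaces, and this value is negative since $\kappa(P,\cdot)$ has mean zero. Hence $\langle\kappa(P,\cdot),g_k\rangle\le h(P)$, and
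\[
m_kK(a_k,g_k)\le m_k\|a_k\|_1\max h\lesssim z^{-1/3}.
\]
As $K(a_k,b_k)=K(a_k,g_k)-K(a_k,a_k)$, the claim follows.
\end{proof}

\begin{Lemma}\label{light}
We have $\sum_{j\in J_1}m_jK(b_j,b_j)\le0.61+o(1)$.
\end{Lemma}
\begin{proof}
If $j\le0.98n$, then \eqref{Kbounds} and \eqref{Lambda} give $m_jK(b_j,b_j)\le q^{1-0.005n}$. These terms contribute $o(1)$ in total.

Let $j>0.98n$ and put $s:=\lfloor0.96n\rfloor$. We apply Lemma \ref{cliques} to $b_j$ with $a=1$, $\eta=n^{-2}$ and the upper bound $q^{0.015n}$. It shows that the product of the values of $b_j$ on an $s$-frame has mean at most $3$. Let $\Sigma(A)$ be the sum of these products over the $s$-frames in $D_j(A)$. By transitivity, $\Sigma$ has mean at most $3m_j^s$ on $X$. Choosing the points one after the other, we see that
\[
\Sigma(A)\ge\Big(\sum_{P\in D_j(A)}b_j(P)-\Lambda[s]\Big)_+^s.
\]
The mean of the inner sum over $A\in G$ is $m_j\langle g_j,b_j\rangle=m_j\|b_j\|^2$. By convexity,
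\[
\|b_j\|^2\le\left(\frac3{\mu(G)}\right)^{1/s}+\frac{\Lambda[s]}{m_j}.
\]
The last term is at most $q^{1-0.005n}$. Since $k>0.98n$, it follows from \eqref{densities} that $3/\mu(G)\le q^{1.03n}$. Thus $\|b_j\|^2\le q^{1.08}+o(1)$. The mean of $b_j$ is $1-o(1)$ by Lemma \ref{split}, so $\|b_j^+\|^2\le q^{1.08}-1+o(1)$.

Now $K(b_j,b_j)\le q^{-(n+e-1)}\|b_j^+\|^2$ and $\sum_jm_j\le q^k/(q-1)$. Up to $o(1)$, the indices $j>0.98n$ therefore contribute at most
\[
q^{1-d-e}\,\frac{q^{1.08}-1}{q-1}\le1.08\,q^{1.08-d-e}.
\]
If $d+e\ge2$, this is at most $1.08\cdot2^{-0.92}<0.61$. Otherwise $d+e=\frac32$, so $q$ is a square and the bound is at most $1.08\cdot4^{-0.42}<0.61$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{key}:}
For a counterexample, Lemmas \ref{low}, \ref{heavy} and \ref{light} give $\sum_{j\in J}m_jK(g_j,g_j)\le0.95+o(1)$. For large $c$ this contradicts Lemma \ref{inequality}.\qed

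\subsection{The proofs of the theorems}
\noindent\textbf{Proof of Theorem \ref{stability}:}
Suppose that $F$ is independent and that $\mu(F\setminus F(P))>\pi z^{-1/100}$ for all points $P$. Proposition \ref{key} applied to $F$ gives a point $P$, and applied to $F\setminus F(P)$ it gives a point $R\ne P$. Both $F\cap F(P)$ and $F\cap F(R)$ have measure at least $\pi z^{-0.35}$.

For some $j\in J$ the set $Y$ of Lemma \ref{local} satisfies $\mu(F\cap Y)\ge\pi z^{-0.35}/k$. Since $\mu(Y)=m_j/v$, this implies $q^{-j}\lesssim z^{-0.65}$. By Lemma \ref{local}, the flags of $F$ with $A_j\not\subseteq P^\perp$ have measure $\lesssim\pi z^{-0.65}$.

We claim that a random flag $A\in F(R)$ satisfies $A_j\subseteq P^\perp$ with probability $\lesssim q^{-j}$. If $R\notin P^\perp$, then $A_j$ has to lie in the hyperplane $A_k\cap P^\perp$ of $A_k$. Given $A_k$, this has probability at most $q^{-j}$. If $R\in P^\perp$, then $\langle A_j,R\rangle/R$ has rank $i\in\{j-1,j\}$, and given $i$ it is a uniformly distributed $i$-space of $\Pi_R$. It is perpendicular to the point $\langle P,R\rangle/R$ with probability $([i]+q^iv_{n-1-i})/v_{n-1}\lesssim q^{-j}$. This proves the claim.

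Altogether $\pi z^{-0.35}\le\mu(F\cap F(R))\lesssim\pi z^{-0.65}$, a contradiction. This also completes the induction on $n$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{EKR}:}
Let $F$ be a largest independent set and let $P$ be given by Theorem \ref{stability}. As $\mu(F)\ge\pi$, we have $\mu(F(P)\setminus F)\le\pi z^{-1/100}$. We use Lemma \ref{local} with $j=k$. Here $\mu(Y)\ge\pi/2$, so $\mu(F\cap Y)\ge\pi/4$, and therefore
\[
\mu(O)\lesssim(1-\beta)\pi/z\lesssim\mu(Y\setminus F)/z.
\]
In particular $|O|\le\frac12|Y\setminus F|$. By Lemma \ref{sizes} (a) the set $(F\setminus O)\cup F(P)$ is independent, and it has at least $|F|-|O|+|Y\setminus F|$ elements. Hence $Y\setminus F$ is empty, and then so is $O$. Lemma \ref{sizes} (a) now gives the description of the largest independent sets and \eqref{recursion}.

Condition (II) is preserved when the rank decreases, so \eqref{recursion} can be iterated until the space $\Pi'$ of Lemma \ref{eigenvalues} (b) is reached. If $e\ge1$, or if $e=\frac12$ and $k$ is even, a point-pencil of $\Pi'$ attains the second bound of that lemma. If $e=0$ and $k$ is odd, Example \ref{examples} (b) attains it. This gives the two formulas.\qed

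\medskip
\noindent\textbf{Proof of Theorem \ref{chromatic}:}
Here $o(1)$ refers to the given sequence. Write $\chi:=\chi(\Pi,J)$ and $\tau:=\tau(\Pi,k)$. We shall use
\begin{align}\label{vm}
v_m=\frac{q^{2m+e-1}}{q-1}(1-q^{-m})(1+q^{1-m-e}).
\end{align}
Take an optimal coloring and choose for each color class a point as in Theorem \ref{stability}. Let $W$ be the set of these points and put $\gamma:=|W|/v$. By Example \ref{cones},
\begin{align}\label{chain}
|W|\le\chi\le\tau\le q^{k-1}v_{d+1}\le4vq^{1-k}.
\end{align}
Let $u_i$ be the proportion of the $i$-spaces that miss $W$. A flag whose $k$-space misses $W$ lies outside the pencil chosen for its color class. Therefore $u_k\le\chi\pi z^{-1/100}\le8z^{-1/100}=o(1)$. By passing to subsequences, it suffices to consider three cases.

\smallskip
\emph{Case 1: $q\to\infty$.} From $|W|\pi\ge1-u_k$ we get $|W|\ge(1-o(1))vq^{1-k}$. By \eqref{vm}, both $vq^{1-k}$ and $q^{k-1}v_{d+1}$ equal $(1+o(1))q^{2n+e-k}/(q-1)$ whenever $q^d\to\infty$. Both assertions follow from \eqref{chain}.

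\smallskip
\emph{Case 2: $d\to\infty$.} As in Case 1, it suffices to show that $q^{k-1}\gamma\ge1-o(1)$, and we may assume $q^{k-1}\gamma\le1$. Put $\varphi:=1_W-\gamma$ and let $1\le i<k$. If an $i$-space $S$ misses $W$, then the proportion of the $(i+1)$-spaces on $S$ that meet $W$ is at most
\[
\frac{|W\cap(S^\perp\setminus S)|}{v_{n-i}}=q^i\gamma+\frac1{v_{n-i}}\sum_{P\in S}\psi(P),\qquad\text{where }\psi:=q^{1-i}L\varphi-\varphi.
\]
Here we used \eqref{perp}. The function $\psi$ has mean zero and $\|\psi\|\le2q^{n+1-i}\sqrt\gamma$. By \eqref{rho}, the mean square of $\sum_{P\in S}\psi(P)$ over all $i$-spaces is at most $([i]+[i]^2q^{2-n})\|\psi\|^2$. So the second summand above has mean absolute value at most $q^{3i/2-k/2-n+O(1)}\le q^{i-n+O(1)}$. It follows that
\[
u_{i+1}\ge(1-q^i\gamma)u_i-q^{i-n+O(1)}.
\]
Since $u_1=1-\gamma$ and $\prod_{h\ge1}(1-q^{-h})>\frac14$, iteration gives
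\[
u_k\ge\tfrac14(1-q^{k-1}\gamma)-q^{-d+O(1)}.
\]
As $u_k=o(1)$, the required bound follows.

\smallskip
\emph{Case 3: $q$, $d$ and $e$ are constant.} Only the first assertion has to be proved. Fix $t\ge4$. A random $(k-t)$-space $S$ meets $W$ with probability at most $\gamma[k-t]\le8q^{-t}$. Suppose that $S$ misses $W$. Project $W\cap S^\perp$ to $\Pi_S$, and for every $k$-space $U$ on $S$ that misses $W$ add one point of $U/S$. The resulting set meets all $t$-spaces of $\Pi_S$, so by Example \ref{cones} it has at least $q^{t-k}\tau$ points. Averaging over $S$ and using \eqref{vm}, we find
\[
(1-8q^{-t})\tau\le q^{k-t}\big(\gamma q^{k-t}v_{d+t}+u_kN(d+t,t)\big)=(1+O(q^{-t}))|W|+o(q^k).
\]
Since $\tau\ge1/\pi\ge q^k$, the lower limit of $\chi/\tau$ is at least $1-O(q^{-t})$. As $t$ is arbitrary and $\chi\le\tau$, the proof is complete.\qed

\end{document}
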